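\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\N{{\mathbb N}}
\def\Q{{\mathbb Q}} \def\C{{\mathbb C}}
\def\cF{{\mathcal F}} \def\cS{{\mathcal S}} \def\cT{{\mathcal T}}
\def\cD{{\mathcal D}} \def\vg{{\mathbf g}} \def\e{\varepsilon}
\def\poly{\operatorname{poly}} \def\dist{\operatorname{dist}}
\def\alg{\mathrm{alg}} \def\trans{\mathrm{trans}}
\def\rPfaff{\mathrm{rPfaff}}

\begin{document}

\title{Wilkie's conjecture for algebraic relations on Pfaffian sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a restricted sub-Pfaffian set, or a set definable in
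  $\R_{\exp}$, of any dimension $m$. We count the points of $X$ that
  lie on $k$-dimensional varieties over $\Q$ of degree and logarithmic
  height at most $T$. Their number is polynomial in $T$, once we
  discard the curves in $X$ whose Zariski closure has dimension below
  an explicit function of $k$ and $m$. This extends the
  Binyamini--Novikov--Zak counting theorem from $k=0$ to every $k$,
  with no Diophantine hypothesis. For Pfaffian sets it proves a
  conjecture of Binyamini, Hirata-Kohno, Kawashima and Salant, with a
  larger algebraic part than the conjectured one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Let $\Omega$ be the format--degree filtration on the structure
$\R_\rPfaff$ of restricted sub-Pfaffian sets (see
\S\ref{sec:pfaff}). Binyamini, Novikov and Zak \cite{bnz} proved that
the transcendental part of a set $X\in\Omega_{\cF,D}$ contains at most
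$\poly_\cF(D,g,\log H)$ algebraic points of degree $g$ and height
$H$. These are the points where $X$ meets zero-dimensional varieties
over $\Q$. We treat varieties of any dimension.

For $X\subset\R^n$ and $0\le k<n$, let $X(k,T)$ be the set of points
of $X$ lying on some $\Q$-irreducible variety of dimension at most $k$
whose degree and logarithmic height are at most $T$. The height is
that of the Chow form. Following \cite{bhks}, let $X^{\alg(K)}$ be the
set of $x\in X$ such that $\dim_x(X\cap W)\ge1$ for some complex
variety $W$ of dimension at most $K+1$. Put
$X^{\trans(K)}:=X\setminus X^{\alg(K)}$. For $m\ge1$ set
\begin{equation}
  K(k,m):=(12m)^{km+m+1}.
\end{equation}

\begin{Thm}\label{thm:main}
  Let $X\in\Omega_{\cF,D}$ have dimension at most $m$, and let
  $K=K(k,m)$. Then
  \begin{equation}
    \#X^{\trans(K)}(k,T)\le\poly_\cF(D,T).
  \end{equation}
\end{Thm}

Binyamini, Hirata-Kohno, Kawashima and Salant conjecture a polynomial
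bound with $K=k$, whenever $k<\operatorname{codim}X$ and in every
sharply o-minimal structure with sharp derivatives
\cite[Conjecture~1]{bhks}. The theorem of \cite{bnz} is the case
$k=K=0$. We do not reach $K=k$, and we treat only Pfaffian
sets. However, our $K$ is independent of $n$, $\cF$ and $D$, so the
conjectured bound follows in full for every set whose curves all have
large Zariski closure.

For example, let $X=\{(e^{\ell_1(t)},\dots,e^{\ell_n(t)}):t\in[0,1]^m\}$,
where the $\ell_i$ are real linear forms with algebraically
independent coefficients. By Ax's theorem \cite{ax}, every arc in $X$
has Zariski closure of dimension at least $n-m+1$. Hence for
$n>K(k,m)+m$ the whole of $X(k,T)$ has polynomial size.

\begin{Cor}
  Let $X$ be definable in $\R_{\exp}$, of dimension at most $m$, and
  let $K=K(k,m)$. Then $\#X^{\trans(K)}(k,T)\le\poly_X(T)$.
\end{Cor}
\begin{proof}
  As observed in \cite[Corollary~1]{bnz}, Wilkie's theorem
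  \cite{wilkie} shows that $X$ is an increasing union of sets $X_M$ in
  a single $\Omega_{\cF,D}$. Every finite subset of
  $X^{\trans(K)}(k,T)$ lies in $X_M^{\trans(K)}(k,T)$ for large $M$,
  so Theorem~\ref{thm:main} applies.
\end{proof}

Theorem~\ref{thm:main} follows from a statement that also accounts for
the algebraic part.

\begin{Thm}\label{thm:variety}
  Let $X\in\Omega_{\cF,D}$ have dimension at most $m$. Then $X(k,T)$
  lies in a variety $W$ of dimension less than $K(k,m)$, defined by
  $O_\cF(1)$ real polynomials of degree $\poly_\cF(D,T)$.
\end{Thm}

Indeed, $X\cap W$ has $\poly_\cF(D,T)$ isolated points, and its other
points belong to $X^{\alg(K)}$.

\subsection{Scales and norms}

For $k>0$ there is no Liouville inequality, so a very small value of
an auxiliary polynomial need not vanish. What remains true is that
integer polynomials take few values at a point $x\in X(k,T)$. As a
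consequence, the numbers $\log|P'(x)/P(x)|$ cannot occupy $k+1$ widely
separated ranges. We obtain a contradiction by constructing $k+1$ such
ratios, each with both an upper and a lower bound.

The main analytic tool is Proposition~\ref{prop:norm}. It compares all
functions in an $M$-dimensional space of Pfaffian functions with a
single weighted maximum of linear forms. The logarithm of the loss is
polynomial in $M$, with an exponent that does not depend on the
format. This is why $K$ does not depend on the format either.

The points being counted may also cluster, at very different rates in
different directions. We attach to them $m$ scales of clustering, and
arrange that consecutive scales are either comparable or separated by
more than any polynomial factor. The degree of the auxiliary
polynomials is chosen only after this is done. The proof then climbs
from the smallest scale to the largest, where smallness becomes exact
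vanishing.

\subsection{Background}

\subsubsection{Algebraic points}
Pila and Wilkie \cite{pw} proved the bound $O(H^\e)$ in every
o-minimal structure, and Wilkie conjectured there a polylogarithmic
bound for $\R_{\exp}$. The conjecture was proved in \cite{bnz}. Later
work of Carmon \cite{carmon} and of Binyamini, Carmon and Novikov
\cite{bcn} extends it to analytically generated structures and their
expansions by the exponential. All of these results concern $k=0$.

\subsubsection{Algebraic relations}
Two results for $k>0$ are proved in \cite{bhks}. The first is a bound
polynomial in the logarithmic height when the degree of the varieties
is fixed. The polynomial depends on that degree. The second concerns a
compact trajectory of a vector field over a number field with an
arithmetic $D$-property. For $k<\sqrt n-1$, the set $X(k,T)$ is then
covered by polynomially many balls of radius $e^{-T}$.

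For curves that range of $k$ is much wider than ours. On the other
hand, Theorem~\ref{thm:main} holds in every dimension, needs no
$D$-property, and counts points rather than balls. It is explained in
\cite{bhks} that passing from balls to points corresponds to removing
the ``technical hypothesis'' of algebraic independence theory
\cite[Chapter~14]{np}.

\subsubsection{Sources of the method}
Two-sided estimates are the classical input to criteria for algebraic
independence \cite{philippon,np}, and they are used in
\cite{bhks}. Our counting criterion is an elementary version of these,
modelled on Abhyankar's inequality for valuations. The derivative
estimate in \S\ref{sec:taylor} is from \cite{bnz}, and the power
substitution there is familiar from \cite{cpw}. In
\S\ref{sec:norms} we use P\'olya's factorization \cite{polya} and
choose limits of integration as in Levinson's theorem \cite{levinson}.

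\subsection{Asymptotic notation}

We write $O_a(1)$ for a bound depending only on $a$, and $\poly_a(b)$
for a polynomial bound in $b$ whose degree and coefficients depend only
on $a$. Our proof is by contradiction and does not compute the
polynomials in the main theorems. Distances are taken in the maximum
norm.

\section{Preliminaries}

\subsection{The restricted sub-Pfaffian structure}\label{sec:pfaff}

We use the following facts from \cite{bv}, in the form given in
\cite[\S\S2--3]{bnz}.
\begin{itemize}
\item A hypersurface of degree $D$ in $\R^n$ lies in $\Omega_{n,D}$.
\item A union or intersection of $s$ sets in $\Omega_{\cF,D}$ lies in
  $\Omega_{\cF+1,sD}$.
\item First-order constructions of bounded depth, and definable
  choice, take $\Omega_{\cF,D}$ into $\Omega_{O_\cF(1),\poly_\cF(D)}$.
\item Any $s$ subsets of $\R^n$ in $\Omega_{\cF,D}$ admit a compatible
  cylindrical decomposition into $\poly_\cF(D,s)$ cells, each in
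  $\Omega_{O_\cF(1),\poly_\cF(D)}$.
\end{itemize}
The only further property we need is the following.

\begin{Lem}\label{lem:ode}
  Let $f$ be a map defined on a subset of $\R^j$, with graph in
  $\Omega_{\cF,D}$. Up to a set of dimension less than $j$, its domain
  is a union of $\poly_\cF(D)$ open cells. On each cell there is an
  analytic map $\vg$ to $\R^\kappa$, where $\kappa=O_\cF(1)$, such that:
  \begin{enumerate}
  \item the coordinates of $\R^j$ and the components of $f$ are among
    the components of $\vg$;
  \item the partial derivatives of $\vg$ are rational functions of
    $\vg$ of degree $\poly_\cF(D)$, with nonvanishing denominators.
  \end{enumerate}
  The cells and the maps lie in $\Omega_{O_\cF(1),\poly_\cF(D)}$.
\end{Lem}
\begin{proof}
  We follow the proof of sharp derivatives in \cite[\S3]{bnz}, which
  rests on \cite{bv,gv}. Up to a set of smaller dimension, the graph
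  is covered by projections of $\poly_\cF(D)$ connected components of
  semi-Pfaffian sets. Each of these is given by inequalities and by
  equations $F(y,z)=0$, where $y\in\R^j$, the vector $z$ has
  $O_\cF(1)$ components, and $\partial F/\partial z$ is invertible.
  Choose continuous sections $z(y)$ over open cells. Let $\vg$ consist
  of $y$, $z(y)$, $f(y)$ and the Pfaffian chain evaluated at
  $(y,z(y))$. Then (2) follows from
  $\partial z/\partial y=-(\partial F/\partial z)^{-1}\partial F/\partial y$
  and the equations of the chain.
\end{proof}

\subsection{Values of integer polynomials}

The \emph{size} of an integer polynomial is the larger of its degree
and the logarithm of its largest coefficient. Call $x\in\R^n$
\emph{$(k,\tau)$-special} if, for every $S\ge1$, the polynomials of size
at most $S$ take at most $2^{\tau S^{k+1}}$ values at $x$. This property
is preserved by coordinate projections.

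\begin{Lem}\label{lem:special}
  Every point of $X(k,T)$ is $(k,\tau)$-special with $\tau=\poly_n(T)$.
\end{Lem}
\begin{proof}
  Let $x$ lie on a variety of dimension $k'\le k$ with Chow form $F$.
  For vectors $a_0,\dots,a_{k'}\in\Z^n$, the polynomial
  $F((-Y_0,a_0),\dots,(-Y_{k'},a_{k'}))$ vanishes at $Y_i=a_i\cdot x$.
  It is nonzero when $(a_i)$ avoids a hypersurface of degree $O_n(T)$.
  So there is an invertible integer matrix $\mathbf A$, with entries
  $O_n(T)$, such that any $k'+1$ coordinates of $y=\mathbf Ax$ satisfy a
  nonzero relation of size at most $T_1=\poly_n(T)$.

  Let $I$ be a maximal set of coordinates satisfying no relation of
  size at most $T_1$. Then $\#I\le k$. For $i\notin I$ there is such a
  relation between $y_I$ and $y_i$, and its leading coefficient
  $q_i(y_I)$ with respect to $y_i$ is a nonzero number. Let $P$ have
  size at most $S\in\N$. By division with remainder,
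  $(\det\mathbf A\prod_iq_i(y_I))^SP(x)$ is the value at $y$ of an
  integer polynomial of size $S\cdot\poly_n(T)$ and of degree less than
  $T_1$ in each $y_i$, $i\notin I$. There are at most
  $2^{\poly_n(T)S^{k+1}}$ such polynomials.
\end{proof}

Two elementary remarks will be used repeatedly. First, call a sequence
of nonzero reals \emph{lacunary} if consecutive absolute values
decrease by a factor of at least $3$. A lacunary sequence of length $s$
has $2^s$ distinct subset sums.

Second, a finite subset of a real vector space contains a basis of its
span in which all its elements have coordinates in $[-1,1]$: take one
of maximal volume. We call this a \emph{maximal basis}.

\section{Large sets and scales}

\subsection{The setting}

We will prove the following.

\begin{Prop}\label{prop:hyper}
  Let $n=K(k,m)$, and let $X\subset\R^n$ be in $\Omega_{\cF,D}$ and of
  dimension at most $m$. The $(k,\tau)$-special points of $X$ lie on a
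  hypersurface of degree $\poly_\cF(D,\tau)$.
\end{Prop}

Suppose that this fails for some $\cF$. For each $N\in\N$ there are
then $X$ and integers $D,\tau$ such that, with $Q:=D+\tau+N$, the
special points of $X$ lie on no hypersurface of degree $Q^N$. Choose a
set $\Sigma$ of $\binom{Q^N+n}{n}$ special points imposing independent
conditions on the polynomials of degree at most $Q^N$. The multiples of
a nonzero $P$ vanish on its zero set, so
\begin{equation}\label{eq:generic}
  \#(\Sigma\cap\{P=0\})\le n\deg P\cdot Q^{-N}\#\Sigma .
\end{equation}

Fix a nonprincipal ultrafilter on $\N$. From now on every object is a
sequence indexed by $N$, and every statement is asserted for a set of
$N$ in the ultrafilter. The letter $C$ denotes positive numbers
independent of $N$.

A quantity is \emph{moderate} if it is at most $Q^C$ for some $C$. A
set or map is \emph{tame} if it has format at most $C$ and moderate
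degree. A subset $Z\subset\Sigma$ is \emph{large} if $\#\Sigma/\#Z$ is
moderate, and \emph{negligible} otherwise. ``Almost everywhere'' (a.e.)
means outside a negligible set. To \emph{shrink} a large set is to
replace it by a large subset.

A union of moderately many negligible sets is negligible, as one sees
by taking the largest of them for each $N$. Hence a partition of a
large set into moderately many parts has a large part.

\subsection{Rational families}

A \emph{rational family} on $\R^j$ is a collection of moderately many
functions $\varrho(\vg)$. Here $\vg$ is one tame map to $\R^\kappa$,
with $\kappa\le C$, and each $\varrho$ is a real rational function of
moderate degree. Such families have the following properties.

\begin{enumerate}
\item[(R1)] The members are tame, and so is their maximum. Moderately
  many tame conditions are decided on each cell of a decomposition
  into moderately many tame cells. Given any map $Z\to\R^j$, we can
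  shrink $Z$ so that its image lies in one cell.
\item[(R2)] Moderately many rational expressions of moderate degree in
  the members again form a rational family. All polynomials of a given
  moderate degree in the members lie in the span of one rational
  family. By Lemma~\ref{lem:ode}, after enlarging $\vg$ and restricting
  to an open cell, the derivatives of moderate order are also rational
  functions of $\vg$ of moderate degree.
\item[(R3)] Any $\kappa+1$ members $\omega_0,\dots,\omega_\kappa$ satisfy
  a polynomial relation of moderate degree. At each point, the two
  largest terms of the relation differ by a moderate factor. So on each
  cell of a suitable decomposition, where the $\omega_s$ are positive,
  \begin{equation}\label{eq:relation}
    \Big|\sum_s a_s\log\omega_s-c\Big|\le C\log Q
  \end{equation}
  for a real number $c$ and a nonzero integer vector $a$ of moderate
  norm.
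\end{enumerate}

\subsection{Free tuples}

A \emph{scale} is any positive function on $\Sigma$. It need not be
definable.

\begin{Def}
  Let $Z$ be large and $u$ a scale. A tame map $w:X\to[-1,1]^j$ is a
  \emph{$u$-free $j$-tuple} on $Z$ if, for every tame $Y\subset\R^j$ of
  dimension less than $j$, we have $\dist(w(x),Y)>e^{-u(x)}$ for
  a.e.\ $x\in Z$. We call $u$ \emph{$j$-large} on $Z$ if there is such
  a tuple, and \emph{$j$-small} on $Z$ if it is not $j$-large on any
  large subset.
\end{Def}

Both properties survive shrinking, and after shrinking one of them
holds. Increasing a scale preserves largeness, and decreasing it
preserves smallness. After shrinking, the maximum of two small scales
is small, since it equals one of them. Likewise the minimum of two
large scales is large.

Every scale is $(m+1)$-small, because $\dim X\le m$. For $j\ge1$, a grid
of hyperplanes shows that $C\log Q$ is $j$-small. Thus a $j$-large scale
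exceeds every $C\log Q$ almost everywhere. If $w$ is $L$-free, then for
any decomposition as in (R1) the cube of radius $e^{-L(x)}$ around
$w(x)$ lies in one open cell, for a.e.\ $x$.

\begin{Lem}\label{lem:free}
  Let $w$ be an $L$-free $j$-tuple on $Z$, and let $u\ge4L$ be
  $(j+1)$-small on $Z$.
  \begin{enumerate}
  \item Let $f:X\to[-1,1]$ be tame. After shrinking $Z$, there is a
    tame $g$ with $|f(x)-g(w(x))|\le e^{-u(x)/2}$ on $Z$.
  \item Let $L'\le u/4$ be $j$-large on $Z$. After shrinking $Z$, there
    is a $2L'$-free $j$-tuple $w'$ such that $w$ is a tame function of
    $w'$ on $Z$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  (1) The tuple $(w,f)$ is not $u$-free. So after shrinking it lies
  within $e^{-u}$ of a tame set $Y\subset[-3,3]^{j+1}$ of dimension at
  most $j$. If $j=0$, then $Y$ has moderately many points and we are
  done.

  Otherwise decompose $\R^j$ so that, over each open cell, $Y$ consists
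  of graphs of $C^2$ functions $g$ with each $\partial_i^2g$ of constant
  sign. For a.e.\ $x$ the cube of radius $\delta=e^{-L(x)}$ around $w(x)$
  lies in one cell. On the concentric cube of radius $\delta/2$ we have
  $|\partial_ig|\le12/\delta$, by monotonicity of $\partial_ig$. Hence
  $|f(x)-g(w(x))|\le Ce^{L-u}\le e^{-u/2}$ for one of the functions $g$.
  Shrink $Z$ to fix $g$.

  (2) Apply (1) to the components of an $L'$-free tuple. This gives a
  tuple $w'=F(w)$, with values in $[-1,1]^j$, within $e^{-2L'}$ of it.
  So $w'$ is $2L'$-free. Decompose the graph of $F$ into cells, listing
  the coordinates of $w'$ first, and shrink $Z$ to one cell. This cell
  has dimension at most $j$, and by freeness it projects onto an open
  set in the coordinates $w'$. It is therefore the graph of a function
  of $w'$.
\end{proof}

\subsection{Choice of the degree}\label{sec:degree}

We choose a large set $Z_0$ on which each $j\in\{1,\dots,m\}$ is of one
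of two types.
\begin{itemize}
\item \emph{Joined}: there is a moderate integer $\lambda_j$ such that,
  on every large $Z\subset Z_0$, if $\lambda_ju$ is $(j+1)$-small then
  $u$ is $j$-small.
\item \emph{Separated}: for every moderate $\lambda$, every large
  $Z\subset Z_0$ can be shrunk so as to carry a $j$-large scale $L$ for
  which $\lambda L$ is $(j+1)$-small.
\end{itemize}
This is possible by considering each $j$ in turn. If $j$ is joined on
no large subset of the current set, then it is separated, and both
types survive shrinking.

Now fix a moderate integer $d\ge Q^2$ that is at least every
$\lambda_j$, and put
\begin{equation}
  E:=d^{k+2},\qquad M_*:=\binom{d+n}{n}.
\end{equation}
A \emph{system} is a set $\cS$ of integer polynomials of degree at most
$d$ and size at most $Cd$, for some $C$. For $x\in\Sigma$ and
$B\subset\Sigma$ write
\begin{equation}
  |x|_\cS:=\max_{P\in\cS}|P(x)|,\qquad \cS(B):=\{P\in\cS:P|_B=0\},
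\end{equation}
where an empty maximum is $0$. Since $\tau(Cd)^{k+1}<E$, a system takes
fewer than $2^E$ values at each point of $\Sigma$. The sums of
moderately many members of a system form a system. This has two
consequences.
\begin{enumerate}
\item[(V1)] A lacunary sequence of values of a system at a point of
  $\Sigma$ has length less than $E$.
\item[(V2)] Let $P_1,\dots,P_M$ be linearly independent members of a
  system, with $M>E\cdot\#B$. Then some nonzero combination of them,
  with coefficients $0,\pm1$, vanishes on $B$.
\end{enumerate}
The second follows from the pigeonhole principle for subset sums.

\section{Taylor models}\label{sec:taylor}

We use the following estimate from \cite[\S5.1]{bnz}. Suppose that
$|f|\le1$ on an interval $J$ and that $f,f',\dots,f^{(r+1)}$ have
constant signs. Then
\begin{equation}\label{eq:bnz}
  |f^{(i)}(t)|\le\big(i/\dist(t,\partial J)\big)^i\qquad(1\le i\le r).
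\end{equation}

\begin{Lem}\label{lem:taylor}
  Let $w$ be an $L$-free $j$-tuple on $Z$, and let $r\ge1$ be a moderate
  integer. Let $u\ge4L$ be $(j+1)$-small on $Z$, with
  $e^{u/100}\ge(rM_*)^{m+3}$. Let $\cS$ be a system with $|x|_\cS>0$ on
  $Z$. After shrinking $Z$, there are
  \begin{itemize}
  \item $P_0\in\cS$ with $|P_0(x)|\ge|x|_\cS/M_*$ on $Z$,
  \item a linear map $P\mapsto g_P$ from polynomials of degree at most
    $d$ to $r^m$-tuples of functions in the span of a rational family
    on $\R^j$,
  \item vectors $z(x)\in[-1,1]^{r^m}$, equal to $1$ if $r=1$,
  \end{itemize}
  such that for all $P\in\cS$ and $x\in Z$,
  \begin{equation}\label{eq:model}
    \Big|\frac{P(x)}{P_0(x)}-\langle z(x),g_P(w(x))\rangle\Big|
    \le e^{-ru(x)/6},\qquad |g_P(w(x))|\le M_*.
  \end{equation}
\end{Lem}
\begin{proof}
  Take a maximal basis of $\cS$, and shrink $Z$ so that one element
  $P_0$ of it is the largest on $Z$. The quotients of the basis elements
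  by $P_0$ form a rational family $\Phi$, bounded by $1$ on $Z$.
  Decompose $\{(w(x),x):x\in X\}$ into cells and shrink $Z$ to one cell.
  By freeness, $x$ is then a tame function of $w$ and of $p\le m$
  further coordinates. We remove these coordinates one at a time.

  Write the current coordinates as $(y,t)$, where $y$ includes $w$.
  Suppose that at any stage a large part of $Z$ maps into a tame set of
  smaller dimension. Then, on a large subset, one of the further
  coordinates is a tame function of the preceding ones, and we remove
  it by substitution. So we may assume that all cells chosen below are
  open.

  Choose a cell on which the members of $\Phi$ are smooth and bounded
  by $1$, and on which one of them has the largest $|\partial_t\phi|$.
  If this derivative vanishes identically, no member depends on $t$.
  Otherwise we may assume that it vanishes nowhere, and we use that
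  member as a new coordinate $t$. Every $\phi\in\Phi$ is now
  $1$-Lipschitz in $t$. Refine the cell so that the $t$-derivatives of
  orders $0,\dots,r+1$ have constant signs.

  Shrink $Z$ so that the same end of the $t$-fibre is always the
  nearer one. Let $\sigma\le1$ be the distance to this end, and use it
  as the coordinate on the fibre. By Lemma~\ref{lem:free}(1), after
  shrinking,
  \begin{equation}
    |\sigma^{1/r}-s_0(w)|\le e^{-u/2}
  \end{equation}
  with $s_0$ tame. We may also assume that one of the following cases
  holds throughout $Z$.

  If $\sigma^{1/r}\le e^{-u/4}$, then $\phi$ is within $e^{-ru/4}$ of its
  value at $\sigma=\e$, where $\e$ is a positive number below all values
  of $\sigma$ on $Z$. That value is a function of $y$.

  Otherwise put $\sigma_0:=s_0^r$, so that
  $|\sigma/\sigma_0-1|\le2re^{-u/4}$. By \eqref{eq:bnz},
  $|\partial_\sigma^i\phi|\le(3r/\sigma_0)^i$ between $\sigma_0$ and
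  $\sigma$. Put
  \begin{equation}
    \zeta:=\frac{3r(\sigma-\sigma_0)}{\sigma_0},\qquad
    \phi_i(y):=\frac1{i!}\Big(\frac{\sigma_0}{3r}\Big)^i
    \partial_\sigma^i\phi(y,\sigma_0).
  \end{equation}
  Then $|\zeta|\le e^{-u/5}$, $|\phi_i|\le1$ and
  $|\phi-\sum_{i<r}\zeta^i\phi_i|\le e^{-ru/5}$ on $Z$.

  In both cases the new functions of $y$ form a rational family, by
  (R2), and they are bounded by $1$ on $Z$. We repeat the step with this
  family. After at most $m$ steps we have at most $r^m$ terms and a total
  error of at most $mr^me^{-ru/5}$. Extending linearly from the maximal
  basis multiplies the bounds by at most $M_*$, which gives
  \eqref{eq:model}. Finally, extend $g_P$ linearly to all $P$ in any way.
\end{proof}

\section{Norms on spaces of Pfaffian functions}\label{sec:norms}

\subsection{The main estimate}

\begin{Prop}\label{prop:norm}
  Let $w$ be an $L$-free $j$-tuple on $Z$, and let $M\ge Q$ be moderate.
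  Let $v\mapsto f_v$ be a linear map from $\R^M$ to the span of a
  rational family on $\R^j$, defined on $w(Z)$. After shrinking $Z$,
  there are moderately many linear forms $\ell_\alpha$ on $\R^M$ and a
  rational family $\{\omega_\alpha\}$, positive on $w(Z)$, such that
  \begin{equation}
    N_x(v):=\max_\alpha|\ell_\alpha(v)|\,\omega_\alpha(w(x))
  \end{equation}
  has the following properties.
  \begin{enumerate}
  \item[(a)] $|f_v(w(x))|\le N_x(v)$ for all $v$ and all $x\in Z$.
  \item[(b)] For each $v$, we have
    $|f_v(w(x))|\ge e^{-CM^2L(x)}N_x(v)$ for a.e.\ $x\in Z$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  We prove this for moderately many linear maps at once, by induction
  on $j$. For $j=0$ take $\ell(v)=f_v$ and $\omega=1$.

  Let $j\ge1$. Write the coordinates as $(y,t)$, and let a prime denote
  $\partial_t$. Put $\delta:=e^{-L(x)}$, and let $J_x(\epsilon)$ be the
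  segment in the $t$-direction with centre $w(x)$ and radius $\epsilon$.
  We work on an open cell
  $U=\{a(y)<t<b(y)\}\subset(-1,1)^j$ containing $w(Z)$. To \emph{refine}
  $U$ is to impose moderately many tame conditions, using (R1), and to
  shrink $Z$ accordingly. At each stage $J_x(\delta)\subset U$ for
  a.e.\ $x$. Every step is performed for all the given maps together.

  \emph{Step 1: factorization.} Among the images of the standard basis,
  choose a maximal sequence $f_0,\dots,f_{M'-1}$ such that the Wronskians
  $W_i:=W(f_0,\dots,f_{i-1})$ in $t$ do not vanish identically. After
  refining and changing signs, they are positive on $U$. Put $W_0:=1$. On
  each fibre, every $f_v$ is a linear combination of the $f_i$. Define
  \begin{equation}
    D_if:=\frac{W(f_0,\dots,f_{i-1},f)}{W_{i+1}},\qquad
    \rho_i:=\frac{W_{i-1}W_{i+1}}{W_i^2}.
  \end{equation}
  Then $D_if_i=1$, and $D_if_l=0$ for $l<i$. Jacobi's identity gives
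  $(D_{i-1}f)'=\rho_iD_if$.

  \emph{Step 2: weights.} For each $l<M'$ we find, after refining,
  positive functions $h_0,\dots,h_l$ that are monotone in $t$, with
  $h_l=1$ and
  \begin{equation}\label{eq:weights}
    \rho_ih_i\le h_{i-1}+|h_{i-1}'|\le e^{CL}\rho_ih_i
    \qquad(1\le i\le l).
  \end{equation}
  The first inequality will hold on $U$, and the second on
  $J_x(\delta/2)$ for a.e.\ $x$.

  Write $\langle h\rangle:=1+|h'/h|$, so that
  $\langle h\tilde h\rangle\le\langle h\rangle\langle\tilde h\rangle$ and
  $\langle1/h\rangle=\langle h\rangle$. The \emph{defects} of a sequence
  $(h_i)$ are the functions
  $\xi_i:=\langle h_{i-1}\rangle h_{i-1}/(\rho_ih_i)$. Start with
  $h_{i-1}=\rho_i\cdots\rho_l$, and repeatedly replace $h_{i-1}$ by
  $h_{i-1}/(\xi_i\cdots\xi_l)$. After one replacement the $i$-th defect is
  $\langle h_{i-1}^{\rm new}\rangle/\langle h_{i-1}\rangle$.

  We make $\kappa+1$ replacements, where $\kappa$ is the number of
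  components of the map $\vg$ in (R2). We refine each time to fix the
  signs inside the absolute values. All the functions then remain
  rational in $\vg$, of moderate degree. Let $\zeta_s$ be the defect at
  stage $s$ for which $\mu_s:=|\zeta_s'/\zeta_s|$ is largest. Every defect
  $\xi$ at stage $s+1$ satisfies
  \begin{equation}\label{eq:defect}
    \xi^{\pm1}\le1+M\mu_s.
  \end{equation}

  Let $\Delta$ be the distance to the ends of the fibre. We claim that,
  after refining, $\mu_s\le Q^C/\Delta^2$ for some $s\le\kappa$. Refine so
  that \eqref{eq:relation} holds for $\zeta_0,\dots,\zeta_\kappa$, with a
  vector $(a_s)$, and put $\Theta:=4\max|a_s|$. Refine again so that each
  $\mu_s$ is monotone in $t$, and so that $\zeta_s'$, $\mu_s-1$ and
  $\mu_s-\Theta\mu_{s+1}$ have constant signs. We may assume that all
  $\mu_s\ge1$, since otherwise the claim holds.

  Suppose that $\mu_s\ge\Theta\mu_{s+1}$ for all $s<\kappa$, and take the
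  least $s$ with $a_s\ne0$. The derivative of the sum in
  \eqref{eq:relation} has absolute value at least $\mu_s/2$. So the
  integral of $\mu_s$ over a fibre is at most $C\log Q$, and the claim
  follows by monotonicity.

  Otherwise $\mu_s<\Theta\mu_{s+1}$ for some $s$. By \eqref{eq:defect},
  $\zeta:=\zeta_{s+1}$ satisfies $\zeta^{\pm1}\le2M\Theta|\zeta'/\zeta|$. Thus
  both $\zeta$ and $1/\zeta$ have derivative at least $1/(2M\Theta)$ in
  absolute value. Being positive, both are at least
  $\Delta/(2M\Theta)$. Hence $|\log\zeta|\le\log(2M\Theta/\Delta)$, and the
  claim for $\mu_{s+1}$ follows by monotonicity.

  Put $\psi:=(t-a)(b-t)$. By the claim and \eqref{eq:defect}, at some
  stage all defects satisfy $\xi^{\pm1}\le(Q/\psi)^C$. Multiply each $h_i$
  of that stage by $H^{l-i}$, where $H:=(Q/\psi)^{C'}$. Each defect is
  multiplied by $H$ and by a factor whose value and inverse are at most
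  $1+2MC'/\psi$. For $C'$ large enough, the new defects therefore lie
  between $1$ and $H^2$. On $J_x(\delta/2)$ we have $H\le e^{CL}$. This gives
  \eqref{eq:weights}, and a last refinement makes the $h_i$ monotone.

  \emph{Step 3: a basis.} Move the ends of the fibres slightly inwards,
  keeping the finite set $w(Z)$ inside, so that all functions are smooth
  on the closed fibres. Define
  $p_l:=f_l+\sum_{i<l}\beta_{li}(y)f_i$ by the following conditions: for
  $1\le i\le l$, the function $D_{i-1}p_l$ vanishes at the end of the
  fibre where $h_{i-1}$ is smaller. This is a unitriangular linear
  system, so the $p_l$ form a rational family. Each $D_ip_l$ with $i\le l$
  has no zero in the open fibre, and $D_lp_l=1$.

  Integrating from the chosen end and using the first inequality in
  \eqref{eq:weights}, we get by descending induction
  \begin{equation}
    |D_ip_l|\le3^{l-i}h_i\quad\text{on }U.
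  \end{equation}
  Put $\delta':=\delta/(4M)$. The integral of $h_{i-1}+|h'_{i-1}|$ over the
  segment of length $\delta'$ leading from $t$ towards the chosen end is at
  least $\delta'h_{i-1}(t)$. We use the second inequality in
  \eqref{eq:weights}, and reduce the radius by $\delta'$ at each step. This
  gives $|D_ip_l|\ge e^{-CML}h_i$ on $J_x(\delta/4)$. Since
  $h_{i-1}\le e^{CL}\rho_ih_i$, we conclude that for a.e.\ $x$
  \begin{equation}\label{eq:logder}
    |D_{i-1}p_l|\le\Lambda\,|(D_{i-1}p_l)'|\quad\text{on }J_x(\delta/4),
    \qquad\Lambda:=e^{CML},\quad 1\le i\le l.
  \end{equation}

  \emph{Step 4: no cancellation.} Write $f_v=\sum_lc_l(v,y)p_l$. By
  Cramer's rule, each $v\mapsto c_l(v,\cdot)$ is a linear map to the span
  of a rational family on $\R^{j-1}$. Fix $v$, and put
  $n_i:=\max_{l\ge i}|c_lD_ip_l|$. The functions $|D_if_v|/n_i$ are tame.
  For a.e.\ $x$ they are therefore monotone on $J_x(\delta)$, where defined.

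  For $i=M'-1$ we have $|D_if_v|=n_i$. Suppose that
  $|D_if_v|\ge\epsilon n_i$ on a segment $J_x(\epsilon_0)$, with
  $\epsilon\le1$ and $\epsilon_0\le\delta/4$. We claim that
  \begin{equation}\label{eq:chain}
    |D_{i-1}f_v|\ge\frac{\epsilon\delta'}{10M\Lambda}\,n_{i-1}
    \quad\text{on }J_x(\epsilon_0-\delta').
  \end{equation}
  This is clear if $c_l=0$ for all $l\ge i$. Otherwise $D_if_v$ has
  constant sign on $J_x(\epsilon_0)$. If \eqref{eq:chain} fails at a point,
  then by monotonicity it fails on a segment
  $[t_1,t_2]\subset J_x(\epsilon_0)$ of length $\delta'$. On this segment
  $|D_{i-1}f_v|\le n_{i-1}/2$, and so
  $n_{i-1}\le2M\max_{l\ge i}|c_lD_{i-1}p_l|$.

  Let $G$ be the largest value of $|c_lD_{i-1}p_l|$ for $l\ge i$ and
  $t\in\{t_1,t_2\}$. The increment of $D_{i-1}f_v$ over $[t_1,t_2]$ has
  absolute value at most $\frac{4}{10}\epsilon\delta'G/\Lambda$. On the other
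  hand, by \eqref{eq:logder}, its absolute value is
  \begin{equation}
    \int_{t_1}^{t_2}\rho_i|D_if_v|
    \ge\epsilon\max_{l\ge i}\Big|\big[c_lD_{i-1}p_l\big]_{t_1}^{t_2}\Big|
    \ge\frac{\epsilon\delta'G}{2\Lambda}.
  \end{equation}
  This contradiction proves \eqref{eq:chain}. After fewer than $M$ steps,
  and since $D_0f=f/f_0$, we obtain
  \begin{equation}
    |f_v|\ge e^{-CM^2L}\max_l|c_lp_l|\quad\text{at }w(x),
    \text{ for a.e. }x.
  \end{equation}

  \emph{Step 5: induction.} The first $j-1$ components of $w$ form an
  $L$-free tuple. Apply the inductive hypothesis to the maps $c_l$,
  obtaining functions $N_x^{(l)}$. Then
  $N_x(v):=M\max_l|p_l(w(x))|N_x^{(l)}(v)$ satisfies (a) and (b).
\end{proof}

\subsection{Comparing integer vectors}

The next statement says that an inequality between two lattice
functions, if it holds with enough room on a large set, holds almost
everywhere.

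\begin{Cor}\label{cor:compare}
  In Proposition~\ref{prop:norm}, let $\theta$ be a scale, and let
  $V\subset\Z^M$ be a set of vectors whose entries have moderate
  logarithm. After shrinking $Z$, there are numbers $N_x(v)$ for $v\in V$
  satisfying \emph{(a)}, satisfying \emph{(b)} with $M^3L$ in place of
  $CM^2L$, and such that
  \begin{enumerate}
  \item[(c)] for $v,v'\in V$, the truth of
    $N_x(v)\le e^{-\theta(x)}N_x(v')$ does not depend on $x\in Z$.
  \end{enumerate}
\end{Cor}
\begin{proof}
  Let the entries be at most $e^\Theta$, with $\Theta$ moderate. A lacunary
  sequence of $s$ values of $\ell_\alpha$ on $V$ gives
  $2^s\le(2se^\Theta+1)^M$, so $s$ is moderate. Round each nonzero
  $|\ell_\alpha(v)|$ up to a power of $2$. Only moderately many powers
  occur. The inequality in (c) is then decided by moderately many
  conditions $2^a\omega_\alpha\le\xi2^b\omega_\beta$ on the point
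  $(w(x),\xi)$, where $\xi=e^{-\theta(x)}$. Apply (R1).
\end{proof}

\subsection{Orders of minors}

We need a similar statement for determinants. Here a loss depending on
the format is harmless, but there are too many values for the argument
above.

\begin{Cor}\label{cor:orders}
  Let $w$ be an $L$-free $j$-tuple on $Z$, and let $\cS$ be a system. Let
  $P\mapsto g_P$ be a linear map to tuples of moderate length, with
  entries in the span of a rational family on $\R^j$. Let $\cD$ be the
  set of all minors of matrices with rows $g_P$, $P\in\cS$. Let $M\ge Q$
  be a moderate bound for the dimension of the span of $\cD$, and let
  $R\ge1$ be moderate.

  Suppose that $u\ge M^4L$ and that $|f(w(x))|\le e^{u(x)}$ on $Z$ for all
  $f\in\cD$. After shrinking $Z$, for each $f\in\cD$ the function
  \begin{equation}
    \min\big(R,\,-\log|f(w(x))|/u(x)\big)
  \end{equation}
  varies by at most $10^{-3}$ outside a negligible subset of $Z$.
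\end{Cor}
\begin{proof}
  Put $\e:=10^{-4}$, and apply Proposition~\ref{prop:norm} to the span of
  $\cD$. Almost everywhere, $\log|f|$ and $\log N_x(f)$ differ by at most
  $\e u$. It therefore suffices to study the terms
  $\log|\ell_\alpha(f)|+\log\omega_\alpha$ of $\log N_x(f)$.

  \emph{The weights.} Call a function $h$ on $Z$ \emph{flat} if
  $|h-c|\le\Theta u$ on $Z$ for some real $c$ and moderate $\Theta$. Modulo
  flat functions, the functions $\log\omega_\alpha(w(x))$ generate a
  torsion-free module over the domain of integers of moderate absolute
  value. Apply (R3) to all $(\kappa+1)$-tuples of weights at once. After
  shrinking, the module has rank at most $\kappa$. Shrink $Z$ further so
  that the rank is minimal. Restriction to a large subset is then
  injective on this module.

  Fix a maximal independent set $h_1,\dots,h_s$ of generators. For each
  $\alpha$, some combination $a_0\log\omega_\alpha-\sum a_ih_i$ with $a_0\ne0$
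  is flat. Taking the worst $\alpha$ for each $N$ shows that one moderate
  $\Theta$ bounds all the coefficients and all the errors. Let $I$ be the
  set of $\alpha$ for which $a_1=\dots=a_s=0$. Then
  $|\log\omega_\alpha-c_\alpha|\le\Theta u$ on $Z$ for $\alpha\in I$. For
  $\alpha\notin I$, the function $\log\omega_\alpha$ is flat on no large
  subset.

  For $\alpha\notin I$, the corresponding term thus exceeds $(R+3)u$ in
  absolute value almost everywhere. It is negative there, since
  $\log N_x(f)\le2u$ almost everywhere. These terms do not affect the
  conclusion.

  For $\alpha\in I$, apply (R1) to the point $(w(x),\xi)$, where
  $\xi=e^{\e u(x)}$, and to the conditions
  $\omega_\alpha e^{-c_\alpha}\le\xi^i$ with $|i|\le\Theta/\e+1$. After shrinking,
  each $(\log\omega_\alpha-c_\alpha)/u$ varies by at most $\e$.

  \emph{The coefficients.} It remains to control $\gamma/u(x)$, where
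  $\gamma:=c_\alpha+\log|\ell_\alpha(f)|$. We claim that the finite values
  $|\gamma|\ge2$ occupy only moderately many dyadic intervals.

  The form $\ell_\alpha$ is a combination of at most $M$ point
  evaluations. Hence $e^{c_\alpha}\ell_\alpha(f)$ is the value of an integer
  polynomial of moderate size $S\ge2$ at a point of $\R^\nu$. Here $\nu$
  is moderate and the point does not depend on $f$. By counting subset
  sums, a lacunary sequence of values of polynomials of size $S$ at this
  point has length at most $(\nu S)^{C\nu}$.

  Suppose that $s$ of the numbers $\gamma$ have the same sign, have
  absolute value at least $2$, and form a lacunary sequence. The subset
  products of the corresponding polynomials give a lacunary sequence of
  $2^s$ values. So $2^s\le(s\nu S)^{C\nu}$, and $s$ is moderate. This proves
  the claim.

  Put $\Theta':=\Theta+R+3$. Cut the positive axis at those powers of
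  $1+\e/\Theta'$ that lie within a factor $4\Theta'/\e$ of one of the dyadic
  intervals just found. This gives moderately many pieces. Shrink $Z$ so
  that $u(Z)$ lies in one piece. Then each $\gamma/u(x)$, truncated to
  $[-\Theta',\Theta']$, varies by at most $\e$. (For $|\gamma|<2$ this is clear
  because $u\ge Q$.) Together with the preceding paragraph on the weights,
  this proves the corollary.
\end{proof}

\section{Point counting}

\subsection{The induction}

Put $\mu:=3(m+1)$ and $a_j:=(\mu+3)(3\mu^k)^j$.

\begin{Prop}\label{prop:climb}
  Let $0\le j\le m$. Let $\cS$ be a system, $A\ge1$ a moderate integer,
  and $u$ a scale that is $(j+1)$-small on a large set $Z\subset Z_0$.
  There is a set $B\subset\Sigma$ with $\#B\le E^{a_j}A^{m+1}$ such that
  \begin{equation}\label{eq:climb}
    |x|_{\cS(B)}\le e^{-Au(x)}|x|_\cS
  \end{equation}
  on a large subset of $Z$.
\end{Prop}

We prove this by induction on $j$. We may assume that $|x|_\cS>0$ on
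$Z$. We may also replace $u$ by its maximum with another $(j+1)$-small
scale, such as $C\log Q$, since this strengthens the conclusion.

Let $j=0$. Apply Lemma~\ref{lem:taylor} with the empty tuple and $r=7A$,
so that each $g_P$ is a vector of numbers. Put $\eta:=e^{-ru/6}$, and let
$B\subset Z$ index a maximal basis of the vectors $z(x)/\eta(x)$. If
$P\in\cS(B)$, then $|\langle z(b),g_P\rangle|\le\eta(b)$ for $b\in B$. Hence
$|P(x)/P_0(x)|\le(r^m+1)\eta(x)\le e^{-Au(x)}$ on $Z$. Since
$\#B\le(7A)^m$, this proves the case $j=0$.

If $j\ge1$ is joined, then $u/\lambda_j$ is $j$-small. Apply the case
$j-1$ with $\lambda_jA$ in place of $A$, and use $\lambda_j\le E$ and
$a_{j-1}+m+1\le a_j$.

In the next two subsections $j$ is separated. Define
\begin{equation}
  A_0:=E^2,\qquad b_i:=E^{a_{j-1}}A_i^{m+1},\qquad
  M_i:=E^3b_i,\qquad A_{i+1}:=E^3M_i^3
\end{equation}
for $0\le i\le k$. The exponents $x_i:=\log_EM_i$ satisfy
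$x_0\le a_{j-1}+3+\mu$ and $x_{i+1}=a_{j-1}+3+\mu+\mu x_i$. Since $\mu\ge6$
and $a_{j-1}\ge\mu+3$, it follows that
\begin{equation}\label{eq:budget}
  EM_k\le E^{3\mu^ka_{j-1}}=E^{a_j}.
\end{equation}

\subsection{Reaching the next scale}

\begin{Lem}\label{lem:reach}
  Let $\cS$ be a system, and let $u$ be $(j+1)$-small on a large
  $Z\subset Z_0$. There is a set $B$ with $\#B\le M_k$ such that
  $|x|_{\cS(B)}\le e^{-u(x)/50}|x|_\cS$ on a large subset of $Z$.
\end{Lem}
\begin{proof}
  Assume that $|x|_\cS>0$ on $Z$. Since $j$ is separated, after shrinking
  $Z$ and increasing $u$ we have an $L$-free $j$-tuple $w$ with
  $u\ge100M_*^3L$.

  \emph{Step 1: an independent subsystem.} Apply Lemma~\ref{lem:taylor}
  with $r=1$. For any signed sum $P$ of at most $M_k$ elements of $\cS$,
  \begin{equation}\label{eq:rank-one}
    |P/P_0-g_P(w)|\le e^{-u/7}\quad\text{on }Z.
  \end{equation}
  Apply Corollary~\ref{cor:compare} to the map $P\mapsto g_P$ and to these
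  sums, with $\theta=u/25$. After discarding a negligible set,
  $1/2\le N_x(P_0)\le2e^{u/100}$ on $Z$.

  Try to choose successively $x_a\in Z$ and
  $P_a\in\cS(\{x_1,\dots,x_{a-1}\})$, for $a=1,\dots,M_k$, such that
  $|P_a(x_a)|>e^{-u(x_a)/50}|x_a|_\cS$. If this is impossible at some step,
  the lemma holds. Suppose that it succeeds. We derive a contradiction.

  Let $\cT_i$ be the system of combinations of $P_1,\dots,P_{M_i}$ with
  coefficients $0,\pm1$. Let $P\in\cT_k$ have first nonzero coefficient at
  the index $a$. Then $P(x_a)=\pm P_a(x_a)$, and so
  $N_{x_a}(P)>e^{-u(x_a)/25}N_{x_a}(P_0)$. By (c), the same inequality holds
  throughout $Z$. By (b) and \eqref{eq:rank-one},
  \begin{equation}\label{eq:independent}
    |P(x)|\ge e^{-u(x)/10}|x|_\cS\quad\text{a.e.\ on }Z,
    \text{ for each nonzero }P\in\cT_k.
  \end{equation}

  \emph{Step 2: a two-sided estimate.} Let $0\le i\le k$. Suppose that
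  $u^-\ge1$ is $j$-small on $Z$ and that $u^+\le L$ is $j$-large on $Z$. We
  claim that, after shrinking $Z$, there are $P,P'\in\cT_i$ with
  \begin{equation}\label{eq:window}
    \tfrac12A_iu^-\le\log|P'(x)/P(x)|\le4M_i^3u^+\quad\text{on }Z.
  \end{equation}

  Apply Lemma~\ref{lem:taylor} to $\cS$ again, with $r=1$ and with a
  $u^+$-free tuple $w^+$. By \eqref{eq:rank-one} and
  \eqref{eq:independent}, the new $|g_P(w^+)|$ is almost everywhere within
  a factor $2$ of $|P/P_0|$, for each nonzero $P\in\cT_i$. Put
  $\ell:=M_i^3u^+$. Apply Corollary~\ref{cor:compare} to the span of
  $P_1,\dots,P_{M_i}$, with $\theta=2\ell$. For nonzero $P,P'\in\cT_i$ we
  obtain
  \begin{equation}\label{eq:global}
    |P|\le e^{-4\ell}|P'|\text{ on a large subset of }Z
    \ \Longrightarrow\ |P|\le4e^{-\ell}|P'|\text{ a.e.\ on }Z.
  \end{equation}

  Start with $B_0=\emptyset$. Whenever it is possible, add to $B_0$ at most
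  $b_i$ points so that, for at least half of the points $x\in Z$, the
  number $|x|_{\cT_i(B_0)}$ was nonzero and drops by a factor of at least
  $3$. By (V1) each point undergoes fewer than $E$ such drops. So the
  process stops after fewer than $2E$ steps.

  Apply the case $j-1$ of Proposition~\ref{prop:climb} to $\cT_i(B_0)$,
  with $A_i$ and $u^-$. We obtain $B_1\supset B_0$, with at most $b_i$
  further points, such that
  $|x|_{\cT_i(B_1)}\le e^{-A_iu^-}|x|_{\cT_i(B_0)}$ on a large $Z'\subset Z$.
  Since $\#B_1\le2Eb_i$, the system $\cT_i(B_1)$ has a nonzero element, by
  (V2).

  Take maximal bases of $\cT_i(B_1)$ and $\cT_i(B_0)$. Shrink $Z'$ so that
  their largest elements on $Z'$ are fixed polynomials $P$ and $P'$,
  respectively. Both are nonzero almost everywhere, by
  \eqref{eq:independent}, and
  \begin{equation}
    \log|P'/P|\ge A_iu^--\log M_i\ge\tfrac12A_iu^-.
  \end{equation}

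  Suppose that $\log|P'/P|>4\ell$ on a large subset of $Z'$. Then
  \eqref{eq:global} applies to $P'$ and to every element of the maximal
  basis of $\cT_i(B_1)$. So
  $|x|_{\cT_i(B_1)}\le4M_ie^{-\ell}|x|_{\cT_i(B_0)}$ almost everywhere on $Z$,
  and the right-hand side is nonzero almost everywhere. This contradicts
  the fact that the process has stopped, and proves \eqref{eq:window}.

  \emph{Step 3: separated values.} We construct $k+1$ functions
  $u_l=\log|P_l'/P_l|\ge E$ on a large set, with $P_l,P_l'\in\cT_k$, any two
  of which differ by a factor of at least $E$.

  Suppose that $u_1,\dots,u_s$ have been found, where $0\le s\le k$. Shrink
  $Z$ so that each scale $2Eu_l/A_i$, for $0\le i\le k+1$, is either
  $j$-small or $j$-large. Let $i_l$ be the least $i$ for which it is small,
  or $k+2$ if there is none. Choose $i\in\{0,\dots,k\}$ different from all
  the numbers $i_l-1$. Put
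  \begin{equation}
    u^-:=\max\Big(1,\max_{l:\,i_l\le i}\frac{2Eu_l}{A_i}\Big),\qquad
    u^+:=\min\Big(L,\min_{l:\,i_l\ge i+2}\frac{2Eu_l}{A_{i+1}}\Big).
  \end{equation}
  After shrinking, $u^-$ is $j$-small and $u^+$ is $j$-large. Let $u_{s+1}$
  be the function given by \eqref{eq:window}. It is at least $E$. It is at
  least $Eu_l$ if $i_l\le i$, and at most $u_l/E$ if $i_l\ge i+2$.

  \emph{Step 4: the contradiction.} Take a point $x$ of the final set,
  and put $H:=\lfloor E/4\rfloor$. The polynomials
  \begin{equation}
    4^{e_0}\prod_{l=1}^{k+1}P_l^{e_l}(P_l')^{H-e_l},\qquad 0\le e_l\le H,
  \end{equation}
  take at $x$ values that form, when suitably ordered, a lacunary
  sequence of length $(H+1)^{k+2}$. Their subset sums have size at most
  $CHd$. Since $x$ is special, $H^{k+2}\le\tau(CHd)^{k+1}$. This gives
  $d\le C\tau$, contrary to $d\ge Q^2$.
\end{proof}

\subsection{Passing beyond a scale}

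We finish the proof of Proposition~\ref{prop:climb} for separated $j$. If
$50Au$ is $(j+1)$-small on a large subset of $Z$, Lemma~\ref{lem:reach} and
\eqref{eq:budget} suffice. So assume that $50Au$ is $(j+1)$-large on $Z$.

Any $(j+1)$-small scale is then below $50Au$ almost everywhere. Since $j$
is separated, for every moderate $\lambda$ we can therefore shrink $Z$ so
that it carries a $j$-large scale $L\le u/\lambda$.

Choose such an $L$, with $\lambda=4$, and an $L$-free tuple $w$. Apply
Lemma~\ref{lem:taylor} with $r=6(A+1)$, and put
\begin{equation}
  \rho:=r^m,\qquad\eta(x):=e^{-(A+1)u(x)},\qquad R:=\rho(A+1).
\end{equation}
Let $\cD$ be the set of minors of the vectors $g_P$, $P\in\cS$. By (R2), its
span has dimension at most some moderate $M\ge\rho M_*$.

Now choose a $j$-large scale $L'\le u/(2M^4)$. By Lemma~\ref{lem:free}(2), we
can regard the $g_P$ as functions of a $2L'$-free tuple. This does not
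increase the dimension of the span of $\cD$. The minors are at most
$(\rho M_*)^\rho\le e^u$ on $Z$. Shrink $Z$ as in Corollary~\ref{cor:orders}.

For $B\subset\Sigma$ and $x\in Z$, let $G_B(x)\subset\R^\rho$ consist of the
vectors $g_P$ evaluated at $x$, for $P\in\cS(B)$, together with $\eta(x)$
times the standard basis vectors. Let $\Pi(B,x)$ be the largest absolute
value of a determinant of $\rho$ vectors from $G_B(x)$, and put
\begin{equation}
  o(B,x):=-\log\Pi(B,x)/u(x)\in[-1,R].
\end{equation}
The number $\Pi(B,x)$ is the maximum, over $0\le s\le\rho$, of $\eta^{\rho-s}$
times the largest minor of size $s$. Replace the set of minors of each
size by a maximal basis of it. This changes $\Pi$ by a factor of at most
$M$. By Corollary~\ref{cor:orders}, it follows that for each $B$,
\begin{equation}\label{eq:order}
  o(B,\cdot)\text{ varies by at most }2\cdot10^{-3}
  \text{ outside a negligible set.}
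\end{equation}

Start with $B=\emptyset$. Whenever it is possible, add at most $M_k$ points
to $B$ so as to increase the mean of $o(B,\cdot)$ over $Z$ by at least
$1/100$. The process stops after at most $100(R+1)\le CA^{m+1}$ steps. By
\eqref{eq:budget}, the final set satisfies $\#B\le E^{a_j}A^{m+1}$. We claim
that \eqref{eq:climb} holds for this $B$ on a large set.

Suppose not. Then $\eta_0(x):=|x|_{\cS(B)}/|P_0(x)|\ge e^{-Au(x)}$ almost
everywhere on $Z$. Lemma~\ref{lem:reach}, applied to $\cS(B)$, gives
$B'\supset B$ with at most $M_k$ further points such that
$|x|_{\cS(B')}\le e^{-u/50}|x|_{\cS(B)}$ on a large $Z'\subset Z$. By
\eqref{eq:model}, for a.e.\ $x\in Z'$ there is $g\in G_B(x)$ with
\begin{equation}
  |\langle z(x),g\rangle|\ge\eta_0/2,\qquad
  |\langle z(x),v\rangle|\le2e^{-u/50}\eta_0\quad\text{for all }v\in G_{B'}(x).
\end{equation}

Expand $g$ in a basis from $G_{B'}(x)$ that attains $\Pi(B',x)$. Some
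coefficient has absolute value at least $e^{u/50}/(4\rho)$. Exchanging the
corresponding basis vector for $g$ shows that
$\Pi(B,x)\ge e^{u/60}\Pi(B',x)$. Thus $o(B',x)\ge o(B,x)+1/60$ on a large set.

By \eqref{eq:order}, $o(B',x)\ge o(B,x)+1/80$ almost everywhere on $Z$. As $R$
is moderate, the mean increases by more than $1/100$. This contradicts the
fact that the process has stopped. Proposition~\ref{prop:climb} is proved.

\subsection{End of the proof}

Let $\cS$ be the system of all polynomials of degree at most $d$ with
coefficients $0,\pm1$. Choose a scale $u$ so large that $e^{-u(x)}|x|_\cS$ is
smaller than every nonzero value $|P(x)|$ with $P\in\cS$. Every scale is
$(m+1)$-small. So Proposition~\ref{prop:climb}, with $j=m$ and $A=1$, gives a
set $B$ with $\#B\le E^{a_m}$ such that all of $\cS(B)$ vanishes on a large
set.

Using $k+2\le2^{km+1}$ and $\mu\le6m$, we find
\begin{equation}
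  (k+2)(a_m+1)\le20m\cdot3^m(12m)^{km}<(12m)^{km+m+1}=n.
\end{equation}
Hence $M_*\ge d^n/n!>E^{a_m+1}$, and $\cS(B)$ contains a nonzero polynomial by
(V2). Its degree is moderate, so by \eqref{eq:generic} its zero set in
$\Sigma$ is negligible. This contradiction proves
Proposition~\ref{prop:hyper}.

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
  Let $X\subset\R^n$ and $K=K(k,m)$. If $n<K$, take $W=\C^n$. Otherwise apply
  Lemma~\ref{lem:special} and Proposition~\ref{prop:hyper} to the projection
  of $X$ to each set of $K$ coordinates. For each such set we get a nonzero
  polynomial in those coordinates, of degree $\poly_\cF(D,T)$, that vanishes
  on $X(k,T)$. Let $W$ be the common zero set of these polynomials. No $K$
  coordinates are algebraically independent on a component of $W$, so
  $\dim W<K$.
\end{proof}

\end{document}
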